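\documentclass[reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FP}{\textup{FP}}
\newcommand{\F}{\textup{F}}
\newcommand{\cd}{\textup{cd}_{\Q}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\Ext}{\textup{Ext}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\hH}{\mathfrak{H}}
\newcommand{\sS}{\mathfrak{S}}

\title[Soluble totally disconnected groups]{Kropholler's theorem for totally disconnected locally compact groups}
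\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this work we extend Kropholler's theorem on soluble groups of type $\FP_\infty$ to totally disconnected locally compact groups. We show that type $\FP_\infty$ forces finite rational discrete cohomological dimension throughout a hierarchically defined class which contains every soluble group. For soluble groups we also bound the Haar measure of the compact open subgroups, away from the primes occurring in the modular function. In particular, we classify the unimodular soluble groups of type $\F_\infty$: they are exactly those with a compact open normal subgroup whose quotient is constructible.
\end{abstract}

\maketitle

\section{Introduction}

For discrete soluble groups, being of type $\FP_\infty$ is a very strong condition. Kropholler \cite{K93} proved that such a group has finite rational cohomological dimension and a bound on the orders of its finite subgroups. Together with \cite{K86}, this shows that the group is constructible, which means that it is built from the trivial group by finitely many finite extensions and ascending HNN extensions.

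For totally disconnected locally compact (tdlc) groups, finiteness conditions have been developed by Abels and Tiemeyer \cite{AT}, Castellano and Weigel \cite{CW}, and Castellano and Corob Cook \cite{CC}; see also \cite{CMN}. The soluble examples whose finiteness properties have been studied come from algebraic groups over local fields or act on products of trees, as in \cite{Ab,Bux,BNW}. To the best of our knowledge, it has remained open whether Kropholler's theorem has a counterpart for arbitrary soluble tdlc groups, although we know of no place where this is recorded as a conjecture. Our aim is to prove such a counterpart.

We work with two classes of tdlc groups. The class $\hH$ is obtained from the compact groups by taking directed unions of open subgroups and by actions on finite dimensional contractible complexes. The class $\sS$ consists of the groups with a finite series of closed normal subgroups whose factors are abelian or locally elliptic. Every soluble tdlc group is in $\sS$. The following combines Theorem~\ref{finitecd} and Proposition~\ref{SinH}.

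\begin{theorem}
Every group in $\hH$ of type $\FP_\infty$ over $\Q$ has finite rational discrete cohomological dimension. This applies, in particular, to all groups in $\sS$.
\end{theorem}

The proof of this is Kropholler's argument with complete cohomology, carried over to discrete modules. The difficulty lies in the other half of his theorem. The bound on finite subgroups is found using complete cohomology over $\Z$, and the discrete $\Z G$-modules do not in general have enough projectives. Furthermore, the obvious analogue of the bound is false: the group $\Q_p\rtimes\Z$ acts properly and cocompactly on a tree but has arbitrarily large compact subgroups. We show that only primes occurring in the modular function $\Delta$ can cause such a failure. Here the left Haar measure $\mu$ is normalised to be rational on compact open subgroups.

\begin{theorem}(See Theorem~\ref{structure} and Theorem~\ref{volume})
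Suppose $G\in\sS$ is of type $\FP_\infty$ over $\Z$. Then the locally elliptic radical of $G$ is open, and the quotient by it is virtually a torsion-free soluble group of finite Hirsch length. Furthermore, there is a rational number $m\neq0$ such that
\[m/\mu(C)\in\Z[\Delta(G)]\]
for every compact open subgroup $C\leq G$.
\end{theorem}

For a discrete group this is the bound on the orders of the finite subgroups. Our proof is of a different kind. We integrate cocycles along the radical, and show that the resulting classes are divisible by the measure of each of its compact open subgroups. In the unimodular case this gives a complete classification.

\begin{theorem}(See Theorem~\ref{unimodular})
A unimodular group $G\in\sS$ is of type $\F_\infty$ if and only if it has a compact open normal subgroup whose quotient is constructible. In this case $G$ acts properly and cocompactly on a contractible CW-complex.
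\end{theorem}

No finite level $\F_n$ suffices for this, see Example~\ref{horo}. As an application, Corollary~\ref{graphs} shows that an amenable graph with a cocompact soluble group of automorphisms is quasi-isometric to a Cayley graph, provided that it is coarsely $n$-connected for all $n$.

We point out two things which we do not do. We do not classify the non-unimodular soluble groups of type $\F_\infty$. Also, profinite groups are trivially of type $\F_\infty$ in the sense used here, so our results say nothing about Kropholler's question on soluble pro-$p$ groups with finite mod $p$ cohomology \cite[Open Question~6.12.1]{RZ}. That question is the subject of \cite{Co}, where Corob Cook introduces a profinite version of Kropholler's hierarchy.

\section{Cohomological dimension}

We first recall the definitions we need. Let $G$ be a tdlc group and let $k$ be $\Z$ or $\Q$. A $kG$-module is discrete if every element has open stabiliser. A proper permutation module is a direct sum of modules $k[G/V]$ with $V$ compact open. Actions on CW-complexes are always cellular, with the stabiliser of each cell being open and fixing that cell pointwise.

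\begin{definition}\cite{CW,CC}
The group $G$ is of type $\FP_\infty$ over $k$ if the trivial module $k$ has a resolution by finitely generated proper permutation modules. It is of type $\F_\infty$ if it acts on a contractible CW-complex with compact stabilisers and finitely many orbits of cells in each dimension.
\end{definition}

Type $\F_\infty$ implies type $\FP_\infty$ over $\Z$, which implies type $\FP_\infty$ over $\Q$. For discrete groups these are the usual notions, and it is shown in \cite{CC} that they are quasi-isometry invariants of compactly generated tdlc groups.

Discrete rational modules over a profinite group are semisimple. It follows that $\Q[G/V]$ is projective among discrete $\Q G$-modules when $V$ is compact open. More generally, so is $\Q[G/V]\otimes M$ for any discrete $M$, since it is induced from $V$. We write $H^*(G,-)$ for $\Ext^*(\Q,-)$ in this category and $\cd(G)$ for the projective dimension of $\Q$. If $G$ is of type $\FP_\infty$ over $\Q$, then each $H^n(G,-)$ commutes with filtered colimits.

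A tdlc group is locally elliptic if it is the directed union of its compact open subgroups. By a theorem of Platonov, see \cite[Section~4.D]{CH}, this property is closed under extensions, and every $G$ has a largest closed normal locally elliptic subgroup. We call this the radical of $G$. The quotient by the radical has trivial radical.

\begin{lemma}\label{dense}
Suppose $G$ has a dense subgroup $D$ whose finitely generated subgroups are relatively compact. Then $G$ is locally elliptic.
\end{lemma}
\begin{proof}
Let $U$ be a compact open subgroup and $K\supseteq U$ a compact symmetric set. Then $UKU=SU$ for a finite set $S\subseteq D$. Since $US\subseteq SU$, the open subgroup $\langle K\rangle$ is contained in $\langle S\rangle U$, and so it is compact.
\end{proof}

\begin{lemma}\label{basic}
Let $H\leq G$ be closed, and let $W\leq G$ be closed, normal and locally elliptic.
\begin{enumerate}[label=(\roman*)]
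\item We have $\cd(H)\leq\cd(G)$.
\item Taking $W$-coinvariants is exact on discrete $\Q G$-modules.
\item We have $\cd(G/W)\leq\cd(G)$, and if $G$ is of type $\FP_\infty$ over $\Q$ then so is $G/W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Proper permutation modules restrict to proper permutation modules, which gives $(i)$. The functor in $(ii)$ is the filtered colimit of the exact functors $M\mapsto M_C$, where $C$ runs over the compact open subgroups of $W$. It sends $\Q[G/V]$ to $\Q[G/VW]$, and $(iii)$ follows.
\end{proof}

\subsection{Hierarchically defined groups}

The definition and the arguments in this subsection follow Kropholler \cite{K93}.

\begin{definition}
Let $\hH$ be the smallest class of tdlc groups which contains the compact groups and is closed under the following two operations.
\begin{enumerate}
\item[(L)] If $G$ is a directed union of open subgroups in $\hH$, then $G\in\hH$.
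\item[(H)] If $G$ acts on a finite dimensional contractible CW-complex with all cell stabilisers in $\hH$, then $G\in\hH$.
\end{enumerate}
\end{definition}

We use the complete cohomology of Benson and Carlson \cite{BC} and Mislin \cite{Mi} in the following form. Fix a compact open subgroup $U\leq G$ and let $J$ be the kernel of the augmentation $\Q[G/U]\to\Q$. For each discrete $\Q G$-module $M$ and each $n\geq0$ there is an exact sequence
\begin{equation}\label{shift}
0\to J^{\otimes(n+1)}\otimes M\to\Q[G/U]\otimes J^{\otimes n}\otimes M\to J^{\otimes n}\otimes M\to0,
\end{equation}
whose middle term is projective. For $i\in\Z$ we take the colimit along the connecting maps and set
\[\widehat H^i(G,M)=\varinjlim_n H^{i+n}(G,J^{\otimes n}\otimes M).\]
Tensoring with $J$ is exact, so a short exact sequence of modules gives a doubly infinite long exact sequence of these groups. If $M$ is projective, then so is $J^{\otimes n}\otimes M$. In that case \eqref{shift} splits, and hence $\widehat H^*(G,M)=0$.

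\begin{theorem}\label{finitecd}
Suppose $G\in\hH$ is of type $\FP_\infty$ over $\Q$. Then $\cd(G)<\infty$.
\end{theorem}
\begin{proof}
By assumption, the functors $\widehat H^i(G,-)$ commute with filtered colimits, and therefore with direct sums. Consider the class of tdlc groups $H$ such that $\widehat H^*(G,\Q[G/H])=0$ for every embedding of $H$ as an open subgroup of $G$. We claim that it contains $\hH$.

It contains the compact groups, since for these $\Q[G/H]$ is projective. It is closed under (L), since $\Q[G/H]=\varinjlim\Q[G/H_i]$ if $H$ is the directed union of the $H_i$. For (H), we induce the augmented cellular chain complex from $H$ to $G$. This gives a resolution of $\Q[G/H]$ of finite length by direct sums of modules $\Q[G/H_\sigma]$, where the $H_\sigma$ are the cell stabilisers. If complete cohomology vanishes on these modules, then dimension shifting shows that it vanishes on $\Q[G/H]$. This proves the claim.

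Taking $H=G$ gives $\widehat H^0(G,\Q)=0$. Thus $1\in H^0(G,\Q)$ maps to zero in
\[H^{n+1}(G,J^{\otimes(n+1)})\cong\Ext^1(J^{\otimes n},J^{\otimes(n+1)})\]
for some $n$. Up to sign, its image is the class of \eqref{shift} for $M=\Q$. This sequence therefore splits, so $J^{\otimes n}$ is projective and $\cd(G)\leq n$.
\end{proof}

\subsection{Soluble groups}

\begin{definition}\label{defS}
Let $\sS$ be the class of tdlc groups $G$ with a series $G=N_0\geq N_1\geq\dots\geq N_t=1$ of closed normal subgroups such that each $N_i/N_{i+1}$ is abelian or locally elliptic.
\end{definition}

Taking closures of the derived series shows that soluble tdlc groups are in $\sS$. The class is closed under quotients by closed normal subgroups: we take the closures of the images of the $N_i$ and apply Lemma~\ref{dense}.

\begin{lemma}\label{onestep}
Suppose $G$ has a closed cocompact normal subgroup $A$ which is abelian or locally elliptic. Then $G\in\hH$.
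\end{lemma}
\begin{proof}
If $A$ is locally elliptic then so is $G$, and we apply (L). Suppose that $A$ is abelian. The hypothesis passes to open subgroups, so by (L) we may assume that $G$, and hence $A$, is compactly generated. Then $A$ has a largest compact subgroup $K$, and $A/K\cong\Z^n$ is discrete.

Since $A/K$ is discrete and finitely generated, some compact open subgroup of $G/K$ centralises it. The normaliser of this subgroup is open and cocompact, and so has finite index. Its normal core is therefore open. We have shown that $G$ has a compact open normal subgroup with finitely generated virtually abelian quotient. This quotient acts properly on a triangulated Euclidean space, and so $G\in\hH$ by (H).
\end{proof}

\begin{proposition}\label{SinH}
We have $\sS\subseteq\hH$.
\end{proposition}
\begin{proof}
We first make an observation. Let $H\to\overline H$ be a quotient map of tdlc groups with $\overline H\in\hH$, and suppose that the preimage of every compact open subgroup is in $\hH$. Then $H\in\hH$. Indeed, directed unions and actions can be pulled back, so the open subgroups of $\overline H$ with preimage in $\hH$ are closed under (L) and (H).

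Now let $G$ have a series as in Definition~\ref{defS}. We show by downward induction on $i$ that an open subgroup $H\leq G$ is in $\hH$ whenever $H\cap N_i$ is cocompact in $H$. For $i=t$ such a subgroup is compact. For $i<t$, the group $(H\cap N_i)/(H\cap N_{i+1})$ is an open subgroup of $N_i/N_{i+1}$. Hence $H/(H\cap N_{i+1})\in\hH$ by Lemma~\ref{onestep}. The preimages of its compact open subgroups are in $\hH$ by the inductive hypothesis, and the observation gives $H\in\hH$. The case $i=0$ is the statement.
\end{proof}

\section{The locally elliptic radical}

We now use the finiteness of the dimension to show that the radical is open. The argument is modelled on Mal'cev's analysis of soluble groups of finite rank, for which see \cite{LR}.

\begin{lemma}\label{nilp}
A nilpotent tdlc group $F$ with trivial radical is discrete and torsion-free.
\end{lemma}
\begin{proof}
Write $Z_i$ for the terms of the upper central series. The centre $Z_1$ has no nontrivial compact subgroups. For $i\geq1$, commutation with elements of $F$ gives continuous homomorphisms $Z_{i+1}/Z_i\to Z_i/Z_{i-1}$ which separate points. By induction, none of these factors has a nontrivial compact subgroup. Neither then does $F$, and the statement follows since $F$ has a compact open subgroup.
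\end{proof}

\begin{theorem}\label{structure}
Suppose $G\in\sS$ is of type $\FP_\infty$ over $\Q$, and let $W$ be its radical. Then $W$ is open. Furthermore, $G/W$ has a subgroup $\Gamma$ of finite index with a normal subgroup $N$ such that $N$ is torsion-free nilpotent of finite Hirsch length and $\Gamma/N$ is finitely generated free abelian.
\end{theorem}
\begin{proof}
By Lemma~\ref{basic} we may replace $G$ by $G/W$. Then every closed normal subgroup of $G$ has trivial radical. By Theorem~\ref{finitecd} and Proposition~\ref{SinH}, the dimension $c=\cd(G)$ is finite.

Every closed normal nilpotent subgroup of $G$ is discrete and torsion-free by Lemma~\ref{nilp}. The rational cohomological dimension of a finitely generated torsion-free nilpotent group is its Hirsch length. Thus Lemma~\ref{basic} shows that these subgroups have Hirsch length, and hence nilpotency class, at most $c$. By Zorn's lemma there is a maximal one, which we call $F$.

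Choose a finitely generated subgroup $F_0\leq F$ of the same Hirsch length. Each element of $F$ has a positive power in $F_0$, and roots in $F$ are unique. Therefore the centraliser $Z=C_G(F)$ is equal to $C_G(F_0)$. Since $F$ is discrete and normal, $Z$ is an open normal subgroup of $G$.

We claim that $Z\leq F$. Suppose not. Take a series as in Definition~\ref{defS}, and let $i$ be maximal such that $D=Z\cap N_i$ is not contained in $F$. Then $D_0=Z\cap N_{i+1}$ lies in $F$, and so it is central in $D$. Also, $D/D_0$ is an open subgroup of $N_i/N_{i+1}$. If this is abelian, then $D$ is nilpotent.

Otherwise $D/D_0$ is locally elliptic, and $D$ is a directed union of open subgroups $H\geq D_0$ with $H/D_0$ compact. A compact open subgroup of such an $H$ is normalised by $D_0$, so it has finitely many conjugates and its core $K$ is open. The discrete group $H/K$ is centre-by-finite, and so it has finite commutator subgroup by Schur's theorem. Thus $[H,H]$ is relatively compact. By Lemma~\ref{dense}, the closure of $[D,D]$ is locally elliptic. It is normal in $G$ and hence trivial, so $D$ is abelian.

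In both cases $D$ is a nilpotent normal subgroup commuting with $F$. The closure of $DF$ is then nilpotent and normal, contradicting the maximality of $F$. This proves the claim. Since $Z$ is open and $F$ is discrete, it follows that $G$ is discrete.

The group $G$ is finitely generated, as it is of type $\FP_1$ over $\Q$. It acts on the rational Lie algebra $\mathfrak f$ of $F$, and the kernel $Z$ of this action is the centre of $F$. As $G$ has no nonabelian free subgroups, the Tits alternative and the Lie--Kolchin theorem give a subgroup $\Gamma$ of finite index which is triangularisable on $\mathfrak f\otimes\mathbb C$. Let $N$ consist of the elements of $\Gamma$ which act unipotently. Then $N/(N\cap Z)$ is torsion-free nilpotent, and $N$ acts unipotently on $Z\otimes\Q\subseteq\mathfrak f$. Hence $N$ is torsion-free nilpotent, and its Hirsch length is at most $c$. Finally, $\Gamma/N$ is finitely generated abelian, and we make it free abelian by passing to a further subgroup of finite index containing $N$.
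\end{proof}

\section{Compact subgroups}

It remains to study the radical itself. We will pair cocycles on $G$ with a homology class of the discrete quotient, and it is essential that this class has integer coefficients. We construct it first.

\subsection{An integral homology class}

The following is a special case of the existence of nilpotent near supplements, see \cite{LR}. We include the short proof. It uses the fact that $H^*(P,V)=0$ whenever $P$ is a nilpotent group and $V$ is a finite dimensional rational representation with $V^P=0$, which is due to Robinson \cite{Ro}.

\begin{lemma}\label{supplement}
Let $N$ be a torsion-free nilpotent normal subgroup of finite Hirsch length in a discrete group $\Gamma$, with $\Gamma/N$ finitely generated abelian. Then there is a finitely generated nilpotent subgroup $X\leq\Gamma$ such that $NX$ has finite index.
\end{lemma}
\begin{proof}
We induct on the Hirsch length of $N$; if $N=1$ we take $X=\Gamma$. Otherwise choose a simple $\Gamma$-submodule $V\subseteq Z(N)\otimes\Q$ and put $A=V\cap Z(N)$. Then $N/A$ is torsion-free. By induction there is a subgroup $E\geq A$ such that $E/A$ is finitely generated nilpotent and $NE$ has finite index.

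Since $\Gamma$ acts on $V$ through an abelian group, $V^E$ is a $\Gamma$-submodule. If $V^E=V$ then $E$ is nilpotent, and we take $X$ to be a finitely generated subgroup mapping onto $E/A$.

If $V^E=0$ then $H^2(E/A,V)=0$, and so the inclusion $A\to V$ extends to a derivation $\delta\colon E\to V$. As $E/A$ is finitely generated, $\delta(E)\subseteq\frac1lA$ for some integer $l\geq 1$. The subgroup $X=\delta^{-1}(0)$ embeds in $E/A$, so it is finitely generated nilpotent. Finally, $AX=\delta^{-1}(A)$ has finite index in $E$, because $\frac1lA/A$ is finite.
\end{proof}

For a $\Gamma$-set $S$ we write $\Z^S$ for the module of all functions $S\to\Z$. The idea of using a module of functions to detect the top homology of a soluble group is due to Kropholler and Mart\'inez-P\'erez \cite{KM}.

\begin{proposition}\label{topclass}
Let $\Gamma$ and $N$ be as in Theorem~\ref{structure}, and let $h$ be the Hirsch length of $\Gamma$. After replacing $\Gamma$ by a subgroup of finite index, the following statements hold.
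\begin{enumerate}[label=(\roman*)]
\item $H_i(\Gamma,-)=0$ for all $i>h$.
\item $H_h(\Gamma,\Z^S\otimes\Q)\neq0$ for some $\Gamma$-set $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $r$ be the Hirsch length of $N$, so that $H_r(N,\Q)\cong\Q$. Passing to a subgroup of index at most two containing $N$, we may assume that $\Gamma$ acts on this line by positive scalars. By Lemma~\ref{supplement} we may then assume that $\Gamma=NX$, with $X$ finitely generated nilpotent. We have $\Gamma/N\cong\Z^{h-r}$.

Let $\mathcal L$ be the set of finitely generated subgroups of $N$ which have Hirsch length $r$ and contain $N\cap X$. Since $N\cap X$ is finitely generated, $\mathcal L$ is directed with union $N$. It is also invariant under conjugation by $X$. Each $L\in\mathcal L$ is an orientable Poincar\'e duality group of dimension $r$. Hence $H_i(N,-)=0$ for $i>r$. The Lyndon--Hochschild--Serre spectral sequence now gives $(i)$, as well as an isomorphism
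\begin{equation}\label{corner}
H_h(\Gamma,M)\cong H_r(N,M)^{\Gamma/N}
\end{equation}
for each module $M$.

We orient each $L\in\mathcal L$ so that its fundamental class is positive in $H_r(N,\Q)$. Poincar\'e duality identifies $H_r(L,M)$ with $M^L$. For $L\leq L'$, the map $H_r(L,M)\to H_r(L',M)$ becomes the norm $M^L\to M^{L'}$.

Take $S=\Gamma/X$ and $M=\Z^S\otimes\Q$, and let $\chi_L\in M^L$ be the characteristic function of $LX/X$. For $L\leq L'$, the set $L'X/X\cong L'/(N\cap X)$ is the disjoint union of the translates of $LX/X$ by coset representatives for $L'/L$. Thus the norm of $\chi_L$ is $\chi_{L'}$. As all of these functions are nonzero, they define a nonzero element
\[\xi\in\varinjlim_{L\in\mathcal L}H_r(L,M)=H_r(N,M).\]
An element $x\in X$ sends $\chi_L$ to $\chi_{xLx^{-1}}$ and respects the orientations, and so it fixes $\xi$. Since $\Gamma=NX$, statement $(ii)$ follows from \eqref{corner}.
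\end{proof}

\subsection{Bounding the Haar measure}

\begin{notation}
We fix a left Haar measure $\mu$ on $G$ which is rational on compact open subgroups. The modular function is defined by $\mu(Eg)=\Delta(g)\mu(E)$, and its values are rational. We let $R=\Z[\Delta(G)]$ be the subring of $\Q$ which they generate.

We write $\Cc$ for the discrete $\Z G$-module of locally constant, compactly supported functions $G\to\Z$, with $G$ acting by left translation.
\end{notation}

The next lemma is the key point. It allows us to make the values of a cocycle invariant under as large a compact subgroup of the radical as we like, without introducing denominators.

\begin{lemma}\label{invariant}
Let $W\leq G$ be an open normal locally elliptic subgroup and $P_*\to\Z$ a resolution by proper permutation modules. Let $e_1,\dots,e_t\in P_n$ and let $C\leq W$ be a compact subgroup. Then every class in $H^n(\Hom_G(P_*,\Cc))$ is represented by a cocycle $f$ such that each $f(e_j)$ is fixed by $C$.
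\end{lemma}
\begin{proof}
Let $V$ be a compact open subgroup. As a $V$-module, $\Cc$ is a direct sum of copies of the coinduced module of continuous functions $V\to\Z$. Hence, in the category of discrete $\Z G$-modules,
\[\Ext^i(\Z[G/V],\Cc)\cong H^i(V,\Cc)=0\quad\text{for } i>0.\]
Every resolution of $\Z$ by proper permutation modules therefore computes $\Ext^*(\Z,\Cc)$. In particular, an augmentation preserving chain map between two such resolutions induces an isomorphism on cohomology with coefficients in $\Cc$.

Let $\Omega=\bigsqcup_V G/V$, where $V$ runs over all compact open subgroups. The standard complex $B_i=\Z[\Omega^{i+1}]$ is a resolution of $\Z$ by proper permutation modules. Each compact open subgroup $V$ fixes a point of $\Omega$, and coning to this point gives a $V$-equivariant contraction of $B_*\to\Z$. We can thus construct, one degree at a time, an augmentation preserving chain map $\varphi\colon P_*\to B_*$ of $G$-modules.

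The chains $\varphi(e_j)$ involve only a finite set $\Sigma$ of points of $\Omega$. For each $V$ the open subgroup $VW$ is locally elliptic. We may therefore choose a compact open subgroup $V'\geq V$ which contains $g^{-1}Cg$ for each of the finitely many points $gV\in\Sigma$, with a representative $g$ fixed for each point. Define a $G$-map $\theta\colon\Omega\to\Omega$ by $\theta(gV)=gV'$. Then $C$ fixes every point of $\theta(\Sigma)$. Hence the chain map $\psi=\theta_*\varphi$ sends each $e_j$ to a $C$-fixed chain.

By the first paragraph, every class is represented by $f=f'\psi$ for some cocycle $f'\in\Hom_G(B_n,\Cc)$. This cocycle has the required property.
\end{proof}

\begin{proposition}\label{divisible}
Let $G$ be of type $\FP_\infty$ over $\Z$ and let $W\leq G$ be an open normal locally elliptic subgroup. Suppose that $\Gamma=G/W$ satisfies $(i)$ and $(ii)$ of Proposition~\ref{topclass} for some $h$. Then there is a rational number $m\neq0$ such that $m\in\mu(C)R$ for every compact open subgroup $C\leq W$.
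\end{proposition}
\begin{proof}
Let $P_*\to\Z$ be a resolution by finitely generated proper permutation modules, and let $e_1,\dots,e_t$ generate $P_h$. By Lemma~\ref{basic}, the complex $\overline P_*=(\Q\otimes P_*)_W$ is a resolution of $\Q$ by finitely generated projective $\Q\Gamma$-modules. We identify $\Hom_G(P_*,\Q\Gamma)$ with $\Hom_\Gamma(\overline P_*,\Q\Gamma)$.

We first choose a cycle and a cocycle which pair nontrivially. Regard $M=\Z^S\otimes\Q$ as a right module. By $(ii)$ there is a cycle
\[z=\sum_j a_j\otimes\overline e_j\in M\otimes_\Gamma\overline P_h\]
which is not a boundary. After scaling, we may assume that each $a_j$ is in $\Z^S$. Let $K$ be the cokernel of $\overline P_{h+1}\to\overline P_h$. It is finitely presented, and it is flat by $(i)$, so it is a finitely generated projective module. The image of $z$ in $M\otimes_\Gamma K$ is nonzero, and is therefore detected by some homomorphism $K\to\Q\Gamma$. In other words, there is a cocycle $u\in\Hom_G(P_h,\Q\Gamma)$ such that the function
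\[\langle z,u\rangle=\sum_j a_j\,u(e_j)\in M\]
is nonzero. Since $z$ is a cycle, this function depends only on the cohomology class of $u$.

We next lift $u$ to $\Cc$. Integration over the cosets of $W$ defines a map of $G$-modules
\[I\colon\Q\otimes\Cc\to\Q\Gamma,\qquad I(\phi)=\sum_{gW\in\Gamma}\Big(\int_{gW}\phi\,d\mu\Big)\,gW.\]
We have $\Q\Gamma=\varinjlim\Q[G/D]$, where $D$ runs over the compact open subgroups of $W$. As $H^h(G,-)$ commutes with filtered colimits, the class of $u$ comes from some $\Q[G/D]$. The projection $\Q[G/D]\to\Q\Gamma$ factors through $I$, by sending $gD$ to $\mu(D)^{-1}$ times its characteristic function. Since $P_h$ is finitely generated we may clear denominators. Thus, after replacing $u$ by a nonzero multiple, there is a cocycle $f\in\Hom_G(P_h,\Cc)$ such that $u$ is cohomologous to $If$. Now choose $s\in S$ such that
\[m=\langle z,u\rangle(s)\neq0.\]

Let $C\leq W$ be any compact open subgroup. By Lemma~\ref{invariant} we may change $f$ by a coboundary so that each $f(e_j)$ is fixed by $C$. This does not alter $\langle z,If\rangle=\langle z,u\rangle$. Each $f(e_j)$ is now an integer combination of characteristic functions of cosets $Cg$. Such a coset lies in $gW$ and has measure $\Delta(g)\mu(C)$. Hence all the coefficients of $If(e_j)$ are in $\mu(C)R$. The functions $a_j$ take integer values, and so
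\[m=\Big(\sum_j a_j\,If(e_j)\Big)(s)\in\mu(C)R.\qedhere\]
\end{proof}

\begin{theorem}\label{volume}
Suppose $G\in\sS$ is of type $\FP_\infty$ over $\Z$. Then there is a rational number $m\neq0$ such that $m/\mu(C)\in\Z[\Delta(G)]$ for every compact open subgroup $C\leq G$.
\end{theorem}
\begin{proof}
The radical $W$ is open by Theorem~\ref{structure}. Let $\Gamma\leq G/W$ be the subgroup given by Proposition~\ref{topclass}, which is torsion-free and of some finite index $l$. Its preimage in $G$ is open of finite index. It is therefore of type $\FP_\infty$ over $\Z$, and its Haar measure and modular function are the restrictions of $\mu$ and $\Delta$. Proposition~\ref{divisible} gives $m_0\neq0$ such that $m_0\in\mu(C\cap W)R$ for every compact open subgroup $C\leq G$.

The finite group $CW/W$ acts freely on the cosets of $\Gamma$, and so $[C:C\cap W]$ divides $l$. We may therefore take $m=lm_0$.
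\end{proof}

\subsection{Unimodular groups}

We use the discrete theorem in the following form.

\begin{theorem}\cite{K86,K93,KMN}\label{discrete}
For a discrete elementary amenable group the following are equivalent: it is of type $\FP_\infty$ over $\Z$; it is constructible; it has a cocompact model for the classifying space for proper actions.
\end{theorem}

\begin{theorem}\label{unimodular}
Suppose $G\in\sS$ is unimodular. Then the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $G$ is of type $\FP_\infty$ over $\Z$.
\item $G$ has a compact open normal subgroup whose quotient is constructible.
\item $G$ acts on a contractible CW-complex with compact stabilisers and finitely many orbits of cells.
\item $G$ is of type $\F_\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $(i)$ holds. The radical $W$ is open by Theorem~\ref{structure}. Since $\Delta$ is trivial, Theorem~\ref{volume} shows that $m/\mu(C)$ is a nonzero integer for every compact open subgroup $C$, and so $\mu(C)\leq|m|$. A proper inclusion of compact open subgroups at least doubles the measure. Hence the directed system of compact open subgroups of $W$ has a largest member, which means that $W$ is compact.

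The discrete group $G/W$ is now quasi-isometric to $G$, and so it is of type $\FP_\infty$ over $\Z$. It is virtually soluble by Theorem~\ref{structure}, and Theorem~\ref{discrete} gives $(ii)$.

The implication $(ii)\Rightarrow(iii)$ follows by letting $G$ act on the model provided by Theorem~\ref{discrete}. The implications $(iii)\Rightarrow(iv)\Rightarrow(i)$ are immediate.
\end{proof}

Recall that a graph is coarsely $n$-connected if for every $r$ there is some $r'\geq r$ such that the inclusion of its Rips complex at scale $r$ into that at scale $r'$ is trivial on $\pi_i$ for $i\leq n$. It is amenable if it has a F\o lner sequence. In the following there is no assumption that the action is proper.

\begin{corollary}\label{graphs}
Let $Y$ be a connected, locally finite, amenable graph on which a soluble group acts with finitely many orbits of vertices. If $Y$ is coarsely $n$-connected for every $n$, then it is quasi-isometric to a constructible soluble group.
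\end{corollary}
\begin{proof}
Let $G$ be the closure of the image of the group in $\textup{Aut}(Y)$. This is a soluble tdlc group acting properly and cocompactly on $Y$. It is of type $\F_\infty$ by the version of Brown's criterion in \cite{CC}. A closed group of automorphisms of an amenable graph with finitely many orbits is unimodular \cite{SW,Sa}. The statement now follows from Theorem~\ref{unimodular}.
\end{proof}

We finish with examples concerning the hypotheses.

\begin{example}
The group $\Q_p\rtimes\Z$, with the generator acting by multiplication by $p$, acts properly and cocompactly on the $(p+1)$-regular tree. Its compact open subgroups are the groups $p^k\Z_p$, and $\Z[\Delta(G)]=\Z[1/p]$. Thus the ring in Theorem~\ref{volume} cannot be replaced by $\Z$, and Theorem~\ref{unimodular} fails without unimodularity.
\end{example}

\begin{example}\label{horo}
For $n\geq1$ let $G=\Q_p^{n+1}\rtimes\Z^n$, where $\Z^n$ acts by the diagonal matrices with entries $p^{k_0},\dots,p^{k_n}$ and $\sum k_i=0$. This is a unimodular metabelian group with no compact open normal subgroup. It acts properly and cocompactly on the horocyclic product of $n+1$ trees, which is $(n-1)$-connected \cite{Bux,BNW}. Hence $G$ is of type $\F_n$, and so $\F_\infty$ cannot be replaced by $\F_n$ in Theorem~\ref{unimodular}.
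\end{example}

\begin{example}
Neretin's group of almost automorphisms of a regular tree is of type $\F_\infty$ \cite{ST} and has infinite rational discrete cohomological dimension \cite{CW}. Some hypothesis on $G$ is therefore needed in Theorem~\ref{finitecd}, and we see that Neretin's group is not in $\hH$.
\end{example}

\end{document}
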